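# The Capacity Region of Large FIFO Input-Queued Switches under Nonuniform Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a slotted crossbar switch in which each input keeps a single first-in-first-out (FIFO) queue. Under uniform traffic, head-of-line blocking limits the throughput of a large switch to $2-\sqrt2\approx58.6\%$. We determine the capacity region for arbitrary nonuniform Bernoulli traffic in the large-switch regime, where every input–output rate $\lambda_{ij}$ is small. Up to a factor $1\pm o(1)$, a rate matrix can be stabilized if and only if $\sum_j f(\sum_{i\in S}\lambda_{ij})\le|S|$ for every set $S$ of inputs, where $f(x)=x+x^2/(2(1-x))$. In this regime uniform traffic is therefore the worst case, and every matrix with port loads below $58.6\%$ can be carried. We also prove that, for every switch size and with no restriction on the individual rates, port loads below $50\%$ can be carried. The proofs use randomized priorities, a comparison with independent Poisson queues, and the emulation of a closed product-form network.

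## I. Introduction

A crossbar with one FIFO buffer per input is the simplest packet switch, and the design remains relevant where logic and memory are scarce, as in networks on chips [1]. Its weakness is head-of-line (HOL) blocking: a cell that waits for a busy output holds up all cells behind it. Karol, Hluchyj and Morgan [2] showed in 1987 that this limits a large switch to $2-\sqrt2$ of its line rate when destinations are uniform.

Real traffic is not uniform, and a designer would like a guarantee that depends only on the load at each port [3]. We therefore ask: *which traffic matrices can a FIFO switch carry, and is $58.6\%$ a guarantee or only the value for one traffic pattern?* We answer both questions for large switches, and give a guarantee of $50\%$ for switches of any size.

### A. Related Work

For uniform destinations, the saturation throughput was computed in [2], [4], and its relation to stability was studied in [5]. In that case the choice of the winner at an output does not affect the total saturation throughput.

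For nonuniform traffic the choice matters, because the winner determines the distribution of the next destination. The analyses we know of are approximations for a fixed arbitration rule. Li [6] treats large switches by modeling the HOL cells of each output as an independent queue. Beekhuizen and Resing [1] approximate the stability conditions of small switches. We are not aware of an earlier characterization of the capacity region, or of a proved load guarantee that covers all sizes and matrices.

With virtual output queues there is no HOL blocking. MaxWeight then stabilizes all port loads below one [7], [8], and every maximal matching stabilizes loads below one half [9]. These arguments need every queued cell to be eligible for service, so they do not apply here.

Our proofs draw on several known ideas. Mixtures of priority orders come from the achievable region method [10], and the tree approximation is an instance of local weak convergence [11]. The converse uses a finite-horizon form of Rolski's inequality for modulated Poisson input [12] and Maurey's sampling argument [13]. Emulating a product-form network in a slotted switch is due to Shah, Walton and Zhong [14], who used an open network and virtual output queues. Our bound for the closed network uses the integral representation of McKenna and Mitra [15], and is a multiclass analogue of Whitt's comparison of open and closed networks [16].

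### B. Main Contributions

- We characterize the capacity region of a large FIFO switch by one inequality for each set of inputs. The converse covers all policies that learn a cell's destination when it reaches the head of its queue, including policies that idle.
- We deduce that $2-\sqrt2$ is the exact worst-case load of a large switch.
- For every switch size and every traffic matrix, we show that port loads below $1/2$ are stabilizable.

## II. Model and Main Results

The switch has $N$ inputs and $M$ outputs, and starts empty. At the start of each slot, input $i$ receives at most one cell, which is addressed to output $j$ with probability $\lambda_{ij}$. Arrivals are independent across inputs and slots. For $\Lambda=(\lambda_{ij})$ and a set $S$ of inputs, define
$$\lambda_i=\sum_j\lambda_{ij},\qquad P_{ij}=\frac{\lambda_{ij}}{\lambda_i},\qquad \rho_j(S)=\sum_{i\in S}\lambda_{ij},\qquad \rho_j=\sum_i\lambda_{ij}.$$
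Inputs with $\lambda_i=0$ are discarded, and $P_i$ denotes the $i$th row of $P$. The *load* of $\Lambda$ is the largest of the numbers $\lambda_i$ and $\rho_j$.

Each input has an infinite FIFO buffer. In each slot, each output accepts at most one of the HOL cells addressed to it. A *policy* makes these choices. It may use $\Lambda$, independent randomness, past arrival times, and the destinations of all cells that have reached the head of a queue. It is *work-conserving* if every output that is requested accepts a cell.

Let $Q_i(t)$ be the length of queue $i$ at the end of slot $t$. A policy is *stable* if $\sup_t\mathbb E Q_i(t)<\infty$ for all $i$.

Define
$$f(x)=x+\frac{x^2}{2(1-x)}\quad(0\le x<1),\qquad f(x)=\infty\quad(x\ge1),$$
and
$$F_\Lambda(S)=\sum_{j}f(\rho_j(S)),\qquad \mathcal H=\{\Lambda:\ F_\Lambda(S)\le|S|\text{ for every set }S\text{ of inputs}\}.$$

**Theorem 1.** *For every $\varepsilon\in(0,1/2]$ there is $\delta>0$ such that the following hold for all $N$, $M$ and $\Lambda$ with $\max_{ij}\lambda_{ij}\le\delta$.*

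*(i) If $(1+\varepsilon)\Lambda\in\mathcal H$, then some work-conserving policy is stable.*

*(ii) If some policy satisfies $\mathbb E Q_i(t)/t\to0$ for all $i$, then $(1-\varepsilon)\Lambda\in\mathcal H$.*

The value $f(x)$ is the mean population of an $M/D/1$ queue at load $x$. The condition thus says that the HOL cells of $S$, even if given top priority, must fit into the $|S|$ positions available to them. Since $f$ is convex, $|S|-F_\Lambda(S)$ is submodular, so membership in $\mathcal H$ can be tested by submodular minimization.

The next result does not require small rates.

**Theorem 2.** *For any $N$, $M$ and $\Lambda$, some work-conserving policy is stable if $\rho_j<1$ for all $j$ and*
$$\sum_j\frac{\lambda_{ij}}{1-\rho_j}<1\quad\text{for all }i.\tag{1}$$

**Corollary 1.**

*(a) Every matrix of load less than $1/2$ is stabilizable.*

*(b) For every $\rho<2-\sqrt2$ there is $\delta>0$ such that every matrix with load at most $\rho$ and entries at most $\delta$ is stabilizable.*

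*(c) Statement (b) fails for every $\rho\in(2-\sqrt2,1]$.*

**Remark.** If all inputs see the same $M/D/1$ delay at each output, one is led to the condition $\sum_j\lambda_{ij}f(\rho_j)/\rho_j\le1$. The region $\mathcal H$ is strictly larger. For example, take $N=M$ large and uniform destinations, with all inputs but one at rate $1/2$. Equal delays limit the remaining input to about $2/3$, whereas $\mathcal H$ allows it any fixed rate below one.

## III. Proof of Theorem 1

The proof has three ingredients. Lemma 1 reduces stability to the design of a schedule for inputs that never run out of cells. Lemmas 2–4 construct such a schedule. Lemmas 5 and 6 give the converse. Their proofs are in the appendices. Throughout, $C$ denotes constants that depend only on $\varepsilon$.

We repeatedly use the slotted queue
$$q(t)=(q(t-1)-1)^++A(t).\tag{2}$$
With independent Poisson$(x)$ arrivals and $x<1$, its stationary law has mean $f(x)$ and an exponential tail. For the stationary queue, let $D^*=\min\{d\ge1:q(d-1)=0\}$. Wald's identity gives
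$$\mathbb E D^*=1+\frac{f(x)}{1-x}=\frac12+\frac1{2(1-x)^2}=f'(x).\tag{3}$$

### A. Reduction to Plans

A *plan* is a schedule for abstract tokens. An input is *free* if all tokens it has released were served in earlier slots. At the start of a slot, the plan may release tokens at free inputs, one after another. The destination of a token from input $i$ is drawn from $P_i$ upon release, independently of the past. Each output then serves at most one released token addressed to it.

A plan is *regular* if it has regeneration times, starting with time $0$, and the conditional mean time to the next regeneration is bounded over all histories. A regular plan has a long-run release rate $x_i$ at each input.

**Lemma 1.** *If a regular plan has $x_i>\lambda_i$ for all $i$, then some work-conserving policy is stable.*

### B. Random Priorities and Paced Releases

Assume $(1+\varepsilon)\Lambda\in\mathcal H$. Put $\kappa=\varepsilon/3$ and $\Gamma=(\gamma_{ij})=(1+\varepsilon/2)\Lambda$, with row sums $\gamma_i$. Since $1+\varepsilon/2\le(1-\kappa)(1+\varepsilon)$, convexity of $f$ gives
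$$F_\Gamma(S)\le(1-\kappa)|S|,\qquad \sum_i\gamma_{ij}\le1-\kappa.\tag{4}$$
For an order $\sigma$ of the inputs, let $x^\sigma_{ij}$ be the sum of $\gamma_{i'j}$ over the inputs $i'$ that precede $i$.

**Lemma 2.** *There is a distribution $\mu$ on orders such that $\mathbb E_{\sigma\sim\mu}\sum_j\gamma_{ij}f'(x_{ij}^\sigma)\le1-\kappa$ for every $i$.*

Fix a large integer $T$ and let $L=\lceil\sqrt T\rceil$. To define an ideal sojourn time, draw $\sigma\sim\mu$ and run (2) from empty, with Poisson$(x^\sigma_{ij})$ arrivals in slots $1,\dots,T$ and none afterwards. Set
$$D_{ij}(u)=\min\{d\ge1:q(u+d-1)=0\}.$$
For $t\le T$, define the ideal probability of being free by
$$g_i(t)=1-\sum_{1\le u<t}\sum_j\gamma_{ij}\,\mathbb P\big(D_{ij}(u)>t-u\big).\tag{5}$$
Given $\sigma$, the variable $D_{ij}(u)$ is stochastically smaller than $D^*$ at load $x_{ij}^\sigma$. By (3) and Lemma 2,
$$g_i(t)\ge1-\sum_j\gamma_{ij}\big(\mathbb E f'(x^\sigma_{ij})-1\big)\ge\kappa+\gamma_i.\tag{6}$$

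A *run* lasts $T+L$ slots and starts with all inputs free. It has two rules.

- Each output draws its own order $\sigma_j\sim\mu$ independently, and always serves the waiting token whose input comes first in that order.
- In slot $t\le T$, a free input $i$ releases a token with probability $\gamma_i/g_i(t)<1$. There are no releases after slot $T$.

Equivalently, draw independent *marks* $Z_i(t)\in\{0,1,\dots,M\}$ for $t\le T$, with
$$\mathbb P(Z_i(t)=j)=r_{ij}(t):=\gamma_{ij}/g_i(t),\qquad j\ge1.$$
A mark $Z_i(t)=j\ge1$ produces a token for $j$ if $i$ is free in slot $t$. By (4) and (6),
$$r_{ij}(t)\le2\delta/\kappa,\qquad\sum_jr_{ij}(t)\le1,\qquad\sum_ir_{ij}(t)\le1/\kappa.\tag{7}$$
A token is *left over* if it is unserved at the end of the run.

**Lemma 3.** *Let $T$ be large in terms of $\varepsilon$, and $\delta$ small in terms of $\varepsilon$ and $T$. For any $i,j,t$ with $r_{ij}(t)>0$, condition on $Z_i(t)=j$. Then input $i$ is free in slot $t$ with probability at least $g_i(t)-T^{-6}$, and this mark produces a leftover token with probability at most $T^{-6}$.*

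The *frame plan* repeats frames, each consisting of a run and one cleanup slot. In the cleanup slot, each output serves its oldest leftover token. Leftover tokens are served at no other time.

An input that is not free at the start of a frame is *absent* and releases nothing in that frame. A simulated input takes its place in the run. When a simulated token wins, the output serves nothing, and simulated leftovers are discarded. The runs are therefore independent and identically distributed.

**Lemma 4.** *For $T$ large and $\delta$ small as in Lemma 3, the frame plan is regular and $x_i\ge(1-C/\sqrt T)\gamma_i$ for all $i$.*

### C. Comparison with Independent Poisson Queues

A policy could try to beat the $M/D/1$ value $f$ in two ways. It could vary the rate at which new cells reach the heads of the queues, or it could correlate that rate with the congestion at individual outputs. The next two lemmas rule these out.

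For $A\in\mathbb Z_+^T$, let $\Psi(A)=\sum_{t=1}^Tq(t)$, where $q$ follows (2) with $q(0)=0$. For $a\in\mathbb R_+^T$, let $\psi(a)=\mathbb E\Psi(A)$, where the $A(t)$ are independent Poisson$(a(t))$ variables. Write $\bar a=T^{-1}\sum_ta(t)$. Both $\Psi$ and $\psi$ are $T$-Lipschitz in the $\ell^1$ norm.

**Lemma 5.** *There is $T=T(\varepsilon)$ such that for each $\rho\in[\varepsilon/2,1]$ there is an affine function $\ell_\rho$ with*
$$\psi(a)\ge T\ell_\rho(\bar a)\quad\text{for all }a\in[0,\varepsilon^{-2}]^T,\qquad \ell_\rho(\rho)\ge f((1-\varepsilon)\rho)+\frac{\varepsilon\rho}2.$$

Call input $i$ *heavy* if $\lambda_i\ge\varepsilon^2$. Assume $\rho_j\le1$ for all $j$, and fix a policy and a set $S$ of $n\ge1$ heavy inputs. Then
$$P_{ij}\le\delta\varepsilon^{-2}\ \ (i\in S),\qquad\sum_{i\in S}P_{ij}\le\varepsilon^{-2}.\tag{8}$$
The set $J=\{j:\rho_j(S)\ge\varepsilon/2\}$ has at most $2n/\varepsilon$ elements.

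Let $R(t)\subseteq S$ be the inputs whose HOL cell in slot $t$ is in that position for the first time. Let $A_j(t)$ count those cells that are addressed to $j$, and put $a_j(t)=\sum_{i\in R(t)}P_{ij}$.

Let $\mathcal F_t$ be the history just before these destinations are revealed. The set $R(t)$ is $\mathcal F_t$-measurable, and given $\mathcal F_t$ the new destinations are independent with laws $P_i$.

**Lemma 6.** *Let $T=T(\varepsilon)$, and let $A_j$ and $a_j$ denote the above sequences restricted to any $T$ consecutive slots. For $\delta$ small in terms of $\varepsilon$,*
$$\sum_{j\in J}\mathbb E\Psi(A_j)\ge\sum_{j\in J}\mathbb E\psi(a_j)-Cn\delta^{1/5}.$$

### D. Proof of Theorem 1

*Part (i).* In Lemma 4, choose $T$ so large that $(1-C/\sqrt T)(1+\varepsilon/2)>1$, and then choose $\delta$. The frame plan has $x_i>\lambda_i$ for all $i$, so Lemma 1 applies.

*Part (ii).* An output accepts at most one cell per slot, so the hypothesis forces $\rho_j\le1$. Let $S$ be a set of $n$ heavy inputs.

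The number of cells that have reached the head of queue $i$ by slot $t$ differs from the number of arrivals by at most $Q_i(t)$. Hence
$$\frac1t\sum_{u\le t}\mathbb E a_j(u)\to\rho_j(S).\tag{9}$$
Let $h_j(t)$ count the HOL cells of $S$ addressed to $j$ in slot $t$. Then
$$\sum_jh_j(t)\le n,\qquad h_j(t)\ge(h_j(t-1)-1)^++A_j(t).$$
Over a window of $T$ slots we thus have $\sum_th_j(t)\ge\Psi(A_j)$. We use this for $j\in J$, and use $\mathbb E h_j(t)\ge\mathbb E a_j(t)$ for $j\notin J$. Apply Lemmas 6 and 5, average over consecutive windows, and use (9). This gives
$$n\ge\sum_{j\in J}\ell_{\rho_j(S)}(\rho_j(S))+\sum_{j\notin J}\rho_j(S)-Cn\delta^{1/5}.$$
For $\rho<\varepsilon/2$, the bound $f(x)\le x/(1-x)$ gives $f((1-\varepsilon)\rho)\le(1-\varepsilon/2)\rho$. Since $\sum_j\rho_j(S)\ge\varepsilon^2n$, we obtain
$$n\ge F_{(1-\varepsilon)\Lambda}(S)+\frac{\varepsilon^3n}2-Cn\delta^{1/5}.$$
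For small $\delta$, this proves $F_{(1-\varepsilon)\Lambda}(S)\le|S|$ for every set of heavy inputs.

Adding an input $i$ that is not heavy raises $|S|$ by one. It raises $F_{(1-\varepsilon)\Lambda}(S)$ by at most $f'(1-\varepsilon)\lambda_i\le\varepsilon^{-2}\lambda_i\le1$. So the inequality holds for all sets. $\square$

## IV. Proof of Theorem 2

We obtain a plan from a closed network in continuous time. It has one customer for each input and one unit-speed processor-sharing server for each output. Customer $i$ rests for an exponential time of rate $z_i$, visits server $j$ with probability $P_{ij}$, receives exactly one unit of service, and rests again. All customers are resting at time $0$. Let $x_i(z)$ be the long-run rate of visits of customer $i$.

**Lemma 7.** *The function $x(z)$ is continuous on $\mathbb R_+^N$. The numbers $u_j=\sum_ix_i(z)P_{ij}$ are less than one, and for $z_i>0$,*
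$$\frac1{x_i(z)}\le\frac1{z_i}+\sum_j\frac{P_{ij}}{1-u_j}.$$

**Lemma 8.** *For every $z$ there is a regular plan with release rates $x_i(z)$.*

Choose $\theta>1$ so that $\theta\Lambda$ still satisfies the hypotheses of Theorem 2. By (1), there is a finite $\bar z>0$ with
$$\frac1{\bar z}+\sum_j\frac{P_{ij}}{1-\theta\rho_j}<\frac1{\theta\lambda_i}\quad\text{for all }i.\tag{10}$$
Consider the map on $[0,\bar z]^N$ whose $i$th coordinate is the projection of $z_i+\theta\lambda_i-x_i(z)$ onto $[0,\bar z]$. By Brouwer's theorem it has a fixed point $z$.

If $z_i>0$, the fixed point equation gives $x_i(z)\le\theta\lambda_i$. If $z_i=0$, then $x_i(z)=0$. Hence $u_j\le\theta\rho_j$ for all $j$.

Suppose $x_i(z)<\theta\lambda_i$ for some $i$. Then $z_i=\bar z$, and Lemma 7 with (10) gives $x_i(z)>\theta\lambda_i$, a contradiction. Thus $x_i(z)=\theta\lambda_i>\lambda_i$ for all $i$, and Lemmas 8 and 1 complete the proof. $\square$

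## V. Conclusions

The capacity region of a large FIFO switch is described by the inequalities $F_\Lambda(S)\le|S|$, and the classical figure of $58.6\%$ is a guarantee for all traffic patterns in this regime.

Two questions remain. First, if arbitrary entries $\lambda_{ij}$ are allowed, we only show that the worst-case load lies between $1/2$ and $2-\sqrt2$. Second, our policies use knowledge of $\Lambda$, and the $\delta$ in Theorem 1(i) is very small. We do not know whether a simple rule such as oldest-cell-first attains $\mathcal H$.

## Appendix A. Proof of Lemma 1

The policy simulates the plan. When a token is released at input $i$, it is matched with the oldest unmatched cell that has arrived at $i$, whether or not that cell has left, and it takes that cell's destination. If there is no such cell, its destination is drawn afresh.

When the plan serves a token whose cell is still present, the switch sends that cell. Every output not used in this way accepts any HOL cell addressed to it.

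This is a valid work-conserving policy. When a cell is matched, all earlier cells of its input are matched to served tokens, so they have left. Hence the cell is at the head of its queue or has already left, and its destination is known.

Given the arrival times, cell destinations are independent. Each is passed to the plan at most once, at a moment chosen without reference to its value. So the plan keeps its law and is independent of the arrival times.

Let $m_i(s)$ be the mean number of releases in the $s$ slots after a regeneration, so that $m_i(s)/s\to x_i$. After any history, a regeneration occurs within $\sqrt s$ slots with probability $1-O(s^{-1/2})$. Hence there is $s_0$ such that, after any history, the conditional mean of arrivals minus releases over the next $s_0$ slots is at most $-1$.

Let $X(t,s)$ be arrivals minus releases at input $i$ in the $s$ slots ending with slot $t$. Azuma's inequality for blocks of length $s_0$ shows that $\mathbb P(X(t,s)>0)$ decays exponentially in $s$, uniformly in $t$. The number of unmatched cells is $\max_{0\le s\le t}X(t,s)$, and at most one matched cell is present. Therefore
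$$\mathbb E Q_i(t)\le1+\sum_{s\le t}s\,\mathbb P(X(t,s)>0),$$
which is bounded in $t$. $\square$

## Appendix B. The Frame Plan

### A. Proof of Lemma 2

Let $S_i^\sigma$ be the set of inputs that precede $i$, and put $w_i^\sigma=F_\Gamma(S_i^\sigma\cup\{i\})-F_\Gamma(S_i^\sigma)$. By convexity, $w_i^\sigma\ge\sum_j\gamma_{ij}f'(x^\sigma_{ij})$.

Given a probability vector $y$, let $\sigma$ list the inputs by decreasing $y_i$. Summation by parts and (4) give
$$\sum_iy_iw_i^\sigma=\int_0^\infty F_\Gamma(\{i:y_i>s\})\,ds\le1-\kappa.$$
The minimax theorem now gives $\mu$ with $\max_i\mathbb E_\mu w_i^\sigma\le1-\kappa$. $\square$

### B. Proof of Lemma 3

**Locality.** Form a bipartite multigraph with an edge from $i$ to $j$, stamped $t$, whenever $Z_i(t)=j$. The run is a deterministic function of this graph and the orders $\sigma_j$.

The state of an input after a slot depends only on the states and marks of inputs within distance two, and on the orders of adjacent outputs. So both events in the lemma are determined by the edges and orders at vertices within distance $2(T+L)$ of $i$.

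**The tree.** Define a random tree whose vertices are labeled by inputs and outputs. Its root is labeled $i$.

- A vertex labeled by an input $i'$ draws an independent copy of $Z_{i'}(s)$ for every $s\le T$ other than the stamp of its parent edge. Each nonzero mark creates a child with that label.
- A vertex labeled by an output $j'$ draws an order from $\mu$. For each pair $(i',s)$, it has an independent Poisson$(r_{i'j'}(s))$ number of children labeled $i'$, joined by edges stamped $s$.

Run the same dynamics on this tree. Ties between equal labels are broken in favor of the vertex closer to the root, and otherwise arbitrarily.

We claim that a root labeled $i$ is free in slot $t$ with probability $g_i(t)$, for all $i$ and $t\le T$. The proof is by induction on $t$, and the case $t=1$ is clear.

Consider an input vertex labeled $i'$ whose parent edge has stamp $s<t$. Before slot $s$ it does not interact with its parent. Whether it is free in slot $s$ therefore depends only on its own subtree, and by induction this has probability $g_{i'}(s)$.

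By Poisson thinning, the tokens that an output vertex $j'$ receives from its children before slot $t$ form independent Poisson$(\gamma_{i'j'})$ counts, indexed by label and slot.

By induction, the root releases a token to $j'$ in slot $u<t$ with probability $\gamma_{ij'}$. Given that mark, the release is independent of the subtree below it. The token waits only for tokens of higher priority, so it is unserved at the start of slot $t$ with probability $\mathbb P(D_{ij'}(u)>t-u)$. The root has at most one unserved token, so these events are disjoint. Summing them gives (5) and proves the claim.

Now condition on the root's mark in slot $t$ being $j$. This does not change the probability $g_i(t)$ that the root is free.

If the resulting token is left over, then more than $L$ tokens of higher priority were present at its output in slot $T$. By the thinning above and (4), this has probability at most that of the stationary queue (2) at load $1-\kappa$ exceeding $L$. For large $T$, that probability is at most $T^{-6}/2$.

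**Coupling.** Explore the graph breadth first from $i$, with the conditioned mark revealed at the outset. Processing an input reveals its remaining marks. Processing an output reveals its order and all unrevealed marks that point to it. Given the exploration so far, the unrevealed marks are independent, and each is conditioned to avoid the processed outputs.

Put $\bar r=2\delta/\kappa$. Suppose at most $m$ vertices have been discovered, where $m\bar r\le1/2$.

When an input is processed, each of its at most $T$ new marks is within $m\bar r$ of its unconditioned law in total variation. An unconditioned mark repeats an output already seen with probability at most $(m+T)\bar r$.

When an output $j'$ is processed, its new edges are independent Bernoulli variables. Their means lie between $r_{i'j'}(s)$ and $(1+2m\bar r)r_{i'j'}(s)$, except for at most $mT$ pairs already revealed. By (7), their joint law is within
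$$(2m+1)\bar r\,T/\kappa+mT\bar r$$
of the Poisson law used in the tree. The Poisson children repeat an input label with probability at most $mT\bar r+T^2\bar r/\kappa$.

Thus each step can be coupled with the tree except with probability $C_Tm\delta$, where $C_T$ depends only on $\varepsilon$ and $T$. The relevant part of the tree has mean size at most $C_T$, because its depth is bounded and its mean offspring is at most $T/\kappa$.

The coupling therefore fails with probability at most $C_T(1/m+m^2\delta)$. Choose $m$, and then $\delta$, to make this at most $T^{-6}/2$. $\square$

### C. Proof of Lemma 4

The plan regenerates at each frame boundary with no leftover tokens. There are never more than $N$ such tokens. After any history, there is a fixed positive probability that nothing is released in the next $N$ full frames, and then all leftovers are served. So the plan is regular.

In one run, let $K_j$ count the marks that point to $j$, and let $Y_j\le K_j$ count the leftovers at $j$, including simulated ones. Let $I_{ijt}$ indicate that $Z_i(t)=j$ and that this mark produces a leftover.

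By (7) and independence of the marks, $\mathbb E[K_j^2\mid Z_i(t)=j]\le CT^2$. Lemma 3 and the Cauchy–Schwarz inequality give
$$\mathbb E[I_{ijt}K_j]\le Cr_{ij}(t)T^{-2}.\tag{11}$$
Summing over $i$ and $t$ yields $\mathbb E Y_j\le\mathbb E Y_j^2\le C/T$.

Let $W_j$ be the number of leftovers at $j$ at the start of a frame. It is dominated by the recursion $W\mapsto(W+Y_j-1)^+$ with independent copies of $Y_j$. For large $T$,
$$\mathbb E W_j\le\frac{\mathbb E Y_j^2}{2(1-\mathbb E Y_j)}\le1.$$

A new leftover at $j$ makes its input absent for at most $W_j+K_j$ frames, and $W_j$ is independent of the current run. By (11) and Lemma 3, the mean number of absences of input $i$ caused by one frame is at most
$$\sum_{t,j}r_{ij}(t)\,(T^{-6}+CT^{-2})\le C/T.$$
So the long-run fraction of frames in which $i$ is absent is at most $C/T$.

Absence from a frame is independent of that frame's run. By Lemma 3 and (6), the mean number of releases by $i$ in a run is at least $T\gamma_i(1-T^{-6}/\kappa)$. Dividing by the frame length $T+L+1$ proves the lemma. $\square$

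## Appendix C. The Converse

### A. Proof of Lemma 5

Put $x=(1-\varepsilon)\rho$ and $\alpha(t)=a(1)+\dots+a(t)$. Let $\dots<y_0\le0<y_1<\dots$ be a unit-rate Poisson process on $\mathbb R$. Regard its points in $(\alpha(t-1),\alpha(t)]$ as the arrivals of slot $t$, and serve them in order.

For $0\le k<m$, point $m$ departs at least $k$ slots after point $m-k$ arrives. So the number of slots in which it is present is at least
$$k+1-\#\{t\le T:\ y_{m-k}\le\alpha(t)<y_m\}.\tag{12}$$
Fix an integer $K<T$. Let $k_m$ maximize $k-(y_m-y_{m-k})/x$ over $0\le k\le K$, and let $b_m\le K+1$ be the value of (12) at $k=k_m$.

Point $m$ contributes at least $b_m$ to $\Psi$, unless $m\le K$ or it arrives in the last $K$ slots. The mean number of exceptions is at most $K(1+\varepsilon^{-2})$. Hence
$$\psi(a)\ge\mathbb E\sum_{m:\,0<y_m\le\alpha(T)}b_m-B,\qquad B=K(K+1)(1+\varepsilon^{-2}).$$

Let $U_k$ be the partial sums of independent unit exponentials, with $U_0=0$, and let $k^*$ maximize $k-U_k/x$ over $0\le k\le K$. By Campbell's formula, the terms $k_m+1$ have total mean $\alpha(T)\,\mathbb E(1+k^*)$. Also, the mean number of intervals $[y_{m-k_m},y_m)$, $m\in\mathbb Z$, that cover a fixed point is $\mathbb E U_{k^*}$. Thus $\psi(a)\ge T\ell_\rho(\bar a)$ for
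$$\ell_\rho(v)=v\,\mathbb E(1+k^*)-\mathbb E U_{k^*}-B/T.$$
Since $\rho=x+\varepsilon\rho$,
$$\ell_\rho(\rho)\ge\varepsilon\rho+x+x\,\mathbb E\max_{k\le K}(k-U_k/x)-B/T.$$
Without the restriction $k\le K$, the maximum is the stationary $M/D/1$ waiting time, whose mean is $x/(2(1-x))$. The restriction costs at most $\sum_{k>K}\mathbb E\big(k-U_k/(1-\varepsilon)\big)^+$, and these terms decay exponentially.

Choose $K$ so that this sum is at most $\varepsilon^2/8$, and then $T$ so that $B/T\le\varepsilon^2/8$. We get
$$\ell_\rho(\rho)\ge f(x)+\varepsilon\rho-\varepsilon^2/4\ge f(x)+\varepsilon\rho/2.\qquad\square$$

### B. Proof of Lemma 6

We may assume $J\neq\emptyset$, so that $n\ge\varepsilon/(2\delta)$. Number the slots of the window $1,\dots,T$.

**A small set of rate profiles.** Let $m=\lceil n\sqrt\delta\rceil$, which is at most $2n\sqrt\delta$ for small $\delta$. For $R\subseteq S$, sample $i_1,\dots,i_m$ independently and uniformly from $S$, and set
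$$b_j=\frac nm\sum_{l=1}^m\mathbb 1\{i_l\in R\}P_{i_lj}.$$
Its mean is $\sum_{i\in R}P_{ij}$. By (8), its variance is at most $(n/m)\sum_{i\in S}P_{ij}^2\le C\sqrt\delta$. So some sample has total error at most $Cn\delta^{1/4}$ over $j\in J$.

As $R$ and the sample vary, at most $\binom{n+m}{m}$ vectors arise. Taking $T$-tuples gives a deterministic set $\mathcal N$ of arrays $b=(b_j(t))_{j\in J,\,t\le T}$ such that, for every realization of $a$,
$$\log|\mathcal N|\le Cn\sqrt\delta\log(1/\delta),\qquad\min_{b\in\mathcal N}\|a-b\|_1\le Cn\delta^{1/4}.\tag{13}$$

**Replacing one slot at a time.** Fix $b\in\mathcal N$, and let $B_j(t)$ be independent Poisson$(b_j(t))$ variables. Define
$$V_t^b=\sum_{j\in J}\mathbb E_B\,\Psi\big(A_j(1),\dots,A_j(t),B_j(t+1),\dots,B_j(T)\big),$$
where the expectation is over $B$ only. Then $V_0^b=\sum_{j\in J}\psi(b_j)$ and $V_T^b=\sum_{j\in J}\Psi(A_j)$.

The Bernoulli$(p)$ and Poisson$(p)$ laws are within $p^2$ in Wasserstein distance. The Lipschitz property of $\Psi$ therefore gives
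$$\big|\mathbb E[V_t^b\mid\mathcal F_t]-V_{t-1}^b\big|\le T\sum_{j\in J}\Big(\sum_{i\in S}P_{ij}^2+|a_j(t)-b_j(t)|\Big).$$
Put $\Delta^b=\sum_t\big(\mathbb E[V_t^b\mid\mathcal F_t]-V_t^b\big)$. Sum over $t$, and use (8) and the Lipschitz property of $\psi$. Simultaneously for all $b\in\mathcal N$,
$$\sum_{j\in J}\Psi(A_j)\ge\sum_{j\in J}\psi(a_j)-2T\|a-b\|_1-Cn\delta-\Delta^b.\tag{14}$$

Given $\mathcal F_t$, the variable $V_t^b$ is a function of at most $n$ independent destinations, each of which can change it by at most $2T$. The bounded differences inequality, applied slot by slot, gives $\mathbb E e^{s\Delta^b}\le e^{s^2nT^3/2}$ for all $s$. Hence
$$\mathbb E\max_{b\in\mathcal N}\Delta^b\le\sqrt{2nT^3\log|\mathcal N|}\le Cn\delta^{1/4}\sqrt{\log(1/\delta)}.$$
In (14), take the $b$ closest to $a$, use (13), and take expectations. $\square$

## Appendix D. The Closed Network

### A. Proof of Lemma 7

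Let $\xi_i\in\{0,1,\dots,M\}$ be the position of customer $i$, where $0$ means resting, and let $n_j$ count the customers at server $j$. In a closed network of processor-sharing and infinite-server nodes, the stationary law of the positions has product form and depends on the service laws only through their means [17, Chapter 3], [18]. Here it is
$$\pi(\xi)\propto\prod_{i:\,\xi_i\ne0}z_iP_{i\xi_i}\ \prod_jn_j!\,.$$
Thus $x_i(z)=z_i\,\pi(\xi_i=0)$, which is continuous in $z$.

If $\xi_i=j$ and $\xi'$ is obtained by putting $i$ to rest, then $\pi(\xi)/n_j=z_iP_{ij}\pi(\xi')$. Summing over $i$ and $\xi$ gives $\pi(n_j>0)=u_j$. In particular, $u_j<1$.

Given $\xi$, let $Y_j$ be independent Gamma$(n_j+1,1)$ variables. The density of $Y$ on $\mathbb R_+^M$ is proportional to
$$e^{-\sum_jy_j}\prod_i\big(1+z_i(Py)_i\big),$$
and $\mathbb P(\xi_i=0\mid Y)=1/(1+z_i(PY)_i)$.

This density is log-concave. Marginals of log-concave densities are log-concave [19], so each $Y_j$ has a nondecreasing hazard rate. Its hazard rate at zero is $\pi(n_j=0)=1-u_j$, and hence $\mathbb E Y_j\le1/(1-u_j)$. By Jensen's inequality,
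$$x_i(z)=\mathbb E\frac{z_i}{1+z_i(PY)_i}\ge\Big(\frac1{z_i}+\sum_j\frac{P_{ij}}{1-u_j}\Big)^{-1}.\qquad\square$$

### B. Proof of Lemma 8

At the start of slot $t+1$, the plan simulates the network over $(t-1,t]$. Whenever customer $i$ begins a visit, it releases a token at input $i$, and the token's destination is the server visited. Each output serves its tokens in the order in which the visits began. We must check that tokens are released only at free inputs.

Let $\tau_1<\tau_2<\dots$ be the starting times of the visits to one server, and let $c_k$ be their completion times. Equal jobs under processor sharing finish in their order of arrival. So jobs $m,\dots,k$ are all served within $[\tau_m,c_k]$, and $c_k\ge\tau_m+k-m+1$. Token $k$ is therefore served in slot
$$\max_{m\le k}\big(\lceil\tau_m\rceil+k-m+1\big)\le\lceil c_k\rceil.$$
The next visit of the same customer begins after $c_k$, so its token is released in slot $\lceil c_k\rceil+1$ or later. The input is free by then.

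The plan regenerates at each integer time at which all customers are resting. After any history, no visit begins in the next $N$ time units with probability at least $e^{-N\sum_iz_i}$, and then all customers are resting at the end of that period. So the plan is regular, and its release rates are $x_i(z)$. $\square$

## Appendix E. Proof of the Corollary

(a) If the load is $\rho<1/2$, the left side of (1) is at most $\rho/(1-\rho)<1$, and Theorem 2 applies.

(b) Let $\rho^*=2-\sqrt2$, so that $f(\rho^*)=1$. By convexity, $f(x)\le x/\rho^*$ on $[0,\rho^*]$. Choose $\varepsilon\in(0,1/2]$ with $(1+\varepsilon)\rho\le\rho^*$. For every $S$,
$$F_{(1+\varepsilon)\Lambda}(S)\le\frac{1+\varepsilon}{\rho^*}\sum_{i\in S}\lambda_i\le|S|,$$
and Theorem 1(i) applies.

(c) Take $N=M$ and $\lambda_{ij}=\rho/N$, and choose $\varepsilon\in(0,1/2]$ with $(1-\varepsilon)\rho>\rho^*$. For the set $S$ of all inputs, $F_{(1-\varepsilon)\Lambda}(S)=Nf((1-\varepsilon)\rho)>N$. By Theorem 1(ii), no policy is stable once $N$ is large. $\square$
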